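\documentclass{article}

\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MCG}{\operatorname{Map}}
\newcommand{\PMCG}{\operatorname{PMap}}
\newcommand{\PMCGcc}[1]{\overline{\PMCG_c(#1)}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\G}{\mathcal{G}}

\newtheorem*{theorem_a}{Theorem A}
\newtheorem*{theorem_b}{Theorem B}
\newtheorem*{theorem_c}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\title{A short proof of the classification of perfect big pure mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

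\maketitle

\begin{abstract}
Dickmann determined the infinite type surfaces, with arbitrary boundary, for which the pure mapping class group or the closure of its compactly supported subgroup is perfect or uniformly perfect. We give a short proof of both directions of this classification. It uses neither the classification of surfaces with noncompact boundary nor projection complexes.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper a surface $S$ is connected, oriented and second-countable, and its boundary may have noncompact components. It has \textit{infinite type} if $\pi_1(S)$ is not finitely generated. Self-homeomorphisms and their isotopies preserve the orientation and fix $\partial S$ pointwise. Inside the mapping class group $\MCG(S)$ we consider the subgroup $\PMCG(S)$ acting trivially on the ends, and the closure $\PMCGcc{S}$ of the compactly supported classes in the quotient of the compact-open topology. A group is \textit{perfect} if every element is a product of commutators, and \textit{uniformly perfect} if boundedly many suffice.

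Compact surfaces of genus at least 3 have perfect mapping class groups \cite{Powell,Harer}. Domat, joined by Dickmann for the one-ended case, showed that this does not survive the passage to infinite type.

\begin{theorem}[\cite{Domat}]\label{domat}
If $S$ has infinite type and compact boundary, then neither $\PMCGcc{S}$ nor $\PMCG(S)$ is perfect.
\end{theorem}

Dickmann \cite{Dickmann} found that noncompact boundary changes the answer. Let $D$ be the closed disk and $P\subset\partial D$ a closed totally disconnected set. Attaching an infinite, locally finite family of handles to $D\setminus P$ produces what he calls a \textit{Disk with Handles}. The two feet of a handle may be far apart. To add a puncture or a compact boundary component to a surface is to delete an interior point or a small open disk. His main theorem is the following.

\begin{theorem_a}[\cite{Dickmann}]
For a surface $S$ of infinite type, the group $\PMCGcc{S}$ is
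\begin{itemize}
\item uniformly perfect exactly when $S$ is a Disk with Handles;
\item perfect exactly when $S$ is obtained from a connected sum of finitely many Disks with Handles by adding finitely many (possibly no) punctures and compact boundary components.
\end{itemize}
\end{theorem_a}

An end is \textit{degenerate} if it has a closed neighborhood of the form $D\setminus P$. Such ends are filled in before the proof of Theorem A in \cite[Section 5.1]{Dickmann}. We keep them, so in Theorem A we allow a closed totally disconnected set to be deleted from each added boundary circle. For surfaces without degenerate ends this changes nothing.

The second form of the classification concerns the whole pure group. A \textit{Sliced Loch Ness Monster} is a one-ended Disk with Handles.

\begin{theorem_b}[\cite{Dickmann}]
For a surface $S$ of infinite type with no degenerate ends, the group $\PMCG(S)$ is
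\begin{itemize}
\item uniformly perfect exactly when $S$ is a Sliced Loch Ness Monster;
\item perfect exactly when $S$ is obtained from a Sliced Loch Ness Monster by adding finitely many (possibly no) punctures and compact boundary components.
\end{itemize}
\end{theorem_b}

The only earlier proof we know is the one in \cite{Dickmann}. To produce commutators, it cuts a Disk with Handles into Sliced Loch Ness Monsters by means of the Brown--Messer classification \cite{BM}, and builds a shift map on a model of each piece. To obstruct commutators, it appeals to the argument of \cite{Domat}, which rests on the projection complexes and WWPD quasimorphisms of Bestvina--Bromberg--Fujiwara \cite{BBF1,BBF2}.

We prove Theorems A and B without any of these tools, and recover Theorem \ref{domat} along the way. All the obstructions in Theorem A come from the next statement, in which $S^\circ=S\setminus\partial S$ and $T_\gamma$ is the Dehn twist about $\gamma$. It is an explicit version of the key lemma in \cite[Section 6]{Domat}, and we prove it by a direct count.

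\begin{theorem_c}
Let $S$ be any surface, $\gamma$ a curve separating two ends of $S^\circ$, and $\beta$ a curve that cannot be isotoped off $\gamma$. Let $f$ be a product of $C\geq 1$ commutators in $\PMCGcc{S}$. If $f$ and $T_\gamma^N$ have the same effect on the isotopy classes of $\gamma$ and $\beta$, then $|N|\leq 324\,C$.
\end{theorem_c}

\section{Outline}

Section \ref{background} lists what we assume. Apart from textbook material \cite{FM}, this is the classification of surfaces without boundary, a deformation theorem of Edwards--Kirby, and perfectness in the compact case. No result of \cite{Dickmann} or \cite{Domat} is used. Numbered references to those papers follow the arXiv versions.

In Section \ref{decomp} we restate the conditions of Theorem A in terms of the ends of $S^\circ$. Lemmas \ref{connected} and \ref{recognition} correspond to Proposition 4.10 and Lemma 4.8 of \cite{Dickmann}. We then show that the surfaces in Theorem A contain large compact subsurfaces whose complementary pieces, apart from punctured disks, have one-ended interiors (Lemma \ref{cores}). This finite cutting replaces the decomposition into Sliced Loch Ness Monsters.

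Section \ref{main} proves Theorems C and A. As in the fragmentation lemma of Domat and Dickmann \cite[Lemma 5.3]{Dickmann}, we split a map into two infinite products of compactly supported pieces. The difference is that we write each piece as a product of two commutators \textit{before} choosing the next one, by the displacement trick of Burago--Ivanov--Polterovich \cite{BIP}. No shift maps or models are then needed. This gives four commutators for a Disk with Handles, where the longer argument in \cite{Dickmann} gives two.

For Theorem C we count nested walls in a set of arcs, in the spirit of the counting quasimorphisms of Brooks \cite{Brooks} and Fern\'os--Forester--Tao \cite{FFT}. Our walls and their nesting are modeled on Bowditch's annulus systems \cite{Bowditch}. Gluing chains of walls at a bounded loss is an idea found in \cite{PSZ,PZ}. The point here is that Behrstock's inequality \cite{Behrstock} forbids any two walls to cross, and that this already yields a quasimorphism. The multitwist we then use, and the observation that distinct translates of $\gamma$ must cross, are Domat's. The device of adding a puncture comes from the Domat--Dickmann appendix to \cite{Domat}.

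In Section \ref{extending} we deduce Theorem B. An Euler characteristic count gives the parts we need of the theorems of Patel--Vlamis \cite{PV} and Aramayona--Patel--Vlamis \cite{APV}, which were extended to general surfaces in \cite{Dickmann}.

\section{Background}\label{background}

\subsection{Surfaces and Ends}

A \textit{curve} is a simple closed curve in $S^\circ$. Subsurfaces are connected and closed in $S$. The \textit{frontier} of a compact subsurface $K$, meaning its point-set boundary in $S$, is always a finite disjoint union of curves and properly embedded arcs. The closures of the finitely many components of $S\setminus K$ are the \textit{complementary domains} of $K$. In an exhaustion, each term is a neighborhood of the one before.

An end is \textit{accumulated by genus} if all its neighborhoods have infinite genus. Deleting a compact subsurface destroys only finitely much genus, so every complementary domain of infinite genus contains such an end.

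We use the following consequences of the classification of surfaces without boundary \cite{Richards}. Every end of such a surface has a basis of neighborhoods each cut off by a single curve. There is a unique one-ended example of infinite genus, the \textit{Loch Ness Monster}. A surface without boundary and with finitely many ends is a connected sum of a closed surface with finitely many planes and Loch Ness Monsters, and the closed summand can be omitted if the genus is infinite.

\begin{definition}
Let $b$ be a component of $\partial S$. As $Q$ ranges over the compact subsets of $S^\circ$, the components of $S\setminus Q$ containing $b$ determine an end of $S^\circ$. We say that $b$ \textit{lies over} this end, and that the end is \textit{bordered}.
\end{definition}

The closures in $S$ of the neighborhoods of an end $e$ of $S^\circ$ intersect in the union of the boundary components lying over $e$. So if a compact set $K\subset S$ meets none of these components, then $e$ has a neighborhood whose closure misses $K$.

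\begin{definition}
A surface $S$ is \textit{basic} if $\partial S\neq\emptyset$ and $S^\circ$ is a plane or a Loch Ness Monster. It is \textit{admissible} if $S^\circ$ has finitely many ends and each of them that is accumulated by genus is bordered.
\end{definition}

\subsection{Big Mapping Class Groups}

\begin{theorem}[{\cite{Powell,Harer}; see \cite[Theorem 5.2]{FM}}]\label{powell}
The mapping class group of a compact surface of genus at least $3$ is perfect.
\end{theorem}

\begin{theorem}[{a special case of \cite[Theorem 5.1]{EK}}]\label{ek}
Let $K\subset S$ be compact. Every homeomorphism of $S$ close enough to the identity agrees on $K$ with a compactly supported homeomorphism.
\end{theorem}

The second theorem lets us work with actual homeomorphisms. Let $\Homeo_c(S)$ be the normal subgroup of compactly supported homeomorphisms, and $\Fix(K)$ the pointwise stabilizer of $K$. Put
\[
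\G(S)=\bigcap_{K\text{ compact}}\Homeo_c(S)\cdot\Fix(K).
\]
This is the group of homeomorphisms that agree on each compact set with a compactly supported one.

\begin{lemma}\label{closure}
A homeomorphism represents an element of $\PMCGcc{S}$ if and only if it lies in $\G(S)$.
\end{lemma}

\begin{proof}
By Theorem \ref{ek}, each subgroup $\Homeo_c(S)\cdot\Fix(K)$ is open. It is therefore closed and contains all maps isotopic to the identity. The intersection $\G(S)$ inherits these two properties, and $\Homeo_c(S)$ is dense in it. The lemma follows because the quotient map to $\MCG(S)$ is continuous and open.
\end{proof}

\section{Decomposing a Surface with Boundary}\label{decomp}

\subsection{Recognizing Disks with Handles}

\begin{lemma}\label{connected}
If $S^\circ$ has one end, then every compact subset of $S$ lies in a compact subsurface with connected boundary.
\end{lemma}

\begin{proof}
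Among the compact subsurfaces containing the set, let $K$ have the fewest boundary circles. No complementary domain meets two of these circles, since a band in that domain would merge them. So each circle, pushed slightly into $K$, separates $S$, and the outer sides of these curves are disjoint. If there were two circles, one outer side would contain no end of $S^\circ$. It would be a compact subsurface of $S^\circ$, and adding it to $K$ would remove a circle.
\end{proof}

\begin{lemma}\label{planar}
If $\partial S\neq\emptyset$ and $S^\circ$ is a plane, then $S\cong D\setminus P$ for a closed, totally disconnected, possibly empty set $P\subset\partial D$.
\end{lemma}

\begin{proof}
By Lemma \ref{connected}, $S$ is exhausted by disks $K_n$ meeting $\partial S$. Every properly embedded arc separates $S$, so $K_{n+1}$ is obtained by gluing one disk to each frontier arc of $K_n$. Embed the $K_n$ in $D$ one after another, so that the frontier arcs become chords, $K_n\cap\partial S$ goes into $\partial D$, and the components of $D\setminus K_n$ have diameter less than $1/n$. Then take $P=\bigcap_n(D\setminus K_n)$.
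\end{proof}

By \textit{surgery} on a curve we mean cutting along it and capping both sides with disks. This is the inverse of attaching a handle.

\begin{lemma}\label{recognition}
A surface $S$ is a Disk with Handles if and only if $\partial S\neq\emptyset$ and $S^\circ$ is a Loch Ness Monster.
\end{lemma}

\begin{proof}
Attaching a locally finite family of handles to a plane creates no new ends, which gives one direction. For the other, by Lemma \ref{planar} it is enough to find a family of disjoint curves, locally finite in $S$, on which surgery turns $S^\circ$ into a plane.

Exhaust $S$ by compact subsurfaces $K_n$ that have connected boundary and meet $\partial S$, and put $J_n=K_n\cap\partial S$. For $n>m$, the finitely many arcs of $J_m$ are cyclically ordered along $\partial K_n$. After passing to a diagonal subsequence, this order does not depend on $n>m$.

Fix a collar of $\partial S$ in which the frontier arcs start out vertically. Obtain $Q_n$ from $K_n$ by deleting a thin open collar of $\partial K_n$, chosen so that the $Q_n$ exhaust $S^\circ$ and $K_{n-1}\setminus Q_n=J_{n-1}\times[0,\epsilon_n)$. For $n\geq2$ let $A_n=\overline{Q_{n+1}\setminus Q_n}$. This surface has two boundary circles, and it meets $K_{n-1}$ in the rectangles $J_{n-1}\times[\epsilon_{n+1},\epsilon_n]$. These run from one circle to the other and meet both in the same cyclic order. Together with collars of the two circles, they therefore form a connected \textit{planar} subsurface $R\subset A_n$.

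As long as $A_n\setminus R$ contains a curve that does not separate $A_n$, perform surgery on such a curve, chosen to miss the earlier caps. The genus drops, so the process stops. At that point every complementary domain of $R$ has genus zero and, as $R$ is connected, only one boundary circle. So $A_n$ has become an annulus. Finitely many further surgeries turn $Q_2$ into a disk, and $S^\circ$ has become a plane. The curves used in $A_n$ miss $K_{n-1}$, so the whole family is locally finite in $S$.
\end{proof}

\begin{proposition}\label{dictionary}
An infinite type surface has the form described in the second item of Theorem A if and only if it is admissible.
\end{proposition}

\begin{proof}
Surfaces of that form are admissible by Lemma \ref{recognition}. Conversely, if $S$ is admissible, then $S^\circ$ is a finite connected sum of planes and at least one Loch Ness Monster. The same curves split $S$ as a connected sum. The summands of infinite genus have nonempty boundary, so they are Disks with Handles by Lemma \ref{recognition}. By Lemma \ref{planar}, each other summand is a plane or some $D\setminus P$. These add a puncture or a boundary circle with $P$ deleted.
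\end{proof}

\subsection{Cutting into Basic Pieces}

\begin{lemma}\label{cores}
In an admissible surface $S$, every compact set lies in a compact subsurface whose complementary domains are basic surfaces or once-punctured disks. If $S$ is basic, then all these domains are basic.
\end{lemma}

\begin{proof}
Start with a compact subsurface $K$ that contains the set and meets a boundary component over each bordered end. Let $U$ be a complementary domain. Let $F$ be the finite set of ends of $U^\circ$ over which there lies a component of $\partial U$ meeting $K$. Any other end $e$ of $U^\circ$ is separated from $F$ by a curve, and this curve separates $e$ from $K$ in $S$. So $e$ is an end of $S^\circ$. By the choice of $K$ it is not bordered, so it is one of the finitely many punctures of $S$.

Thus $U^\circ$ has finitely many ends. Choose a compact subsurface $Q\subset U^\circ$ such that each component $W$ of $U^\circ\setminus Q$ is a plane or Loch Ness Monster with a closed disk removed. Add $Q$ to $K$. For each $W$ containing an end in $F$, also add a band running through $W$ from $Q$ to $K$. In the plane or Loch Ness Monster corresponding to $W$, the disk and the band together form a closed regular neighborhood of a proper ray. Deleting such a neighborhood does not change the homeomorphism type, so what remains of $W$ is the interior of a basic surface. The other components $W$ are punctured disks.

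Do this for every $U$. The last statement holds because a basic surface has no punctures.
\end{proof}

\section{Main Results}\label{main}

\subsection{Fragmentation}

The first lemma is an instance of \cite[Theorem 2.2]{BIP}, whose proof we repeat. See also \cite{Kotschick} for displacement in the stable mapping class group. We write $[a,b]=aba^{-1}b^{-1}$.

\begin{lemma}\label{two}
Let $U$ be basic. Every $f\in\Homeo_c(U)$ is isotopic, by a compactly supported isotopy, to a product of two commutators in $\Homeo_c(U)$.
\end{lemma}

\begin{proof}
Use a collar to push the support of $f$ into $U^\circ$. If $U^\circ$ is a plane, apply the Alexander trick. Otherwise $f$ is supported in a compact $Q\subset U^\circ$ with connected boundary and genus at least 3. By Theorem \ref{powell} we may assume $f=c_1\cdots c_m$, where $c_j=[a_j,b_j]$ with $a_j,b_j$ supported in $Q$.

A large compact subsurface of $U^\circ$ contains $Q$ and $m$ further disjoint copies of it, and some $\psi\in\Homeo_c(U)$ permutes these $m+1$ surfaces cyclically. Write $x^{(j)}=\psi^jx\psi^{-j}$, and put $u=\prod_{j=0}^{m-1}(c_{j+1}\cdots c_m)^{(j)}$. Computing in each copy separately gives $[u,\psi]=f\prod_{j=1}^m(c_j^{-1})^{(j)}$. Hence
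\[
f=[u,\psi]\,\Big[\prod_{j=1}^m a_j^{(j)},\ \prod_{j=1}^m b_j^{(j)}\Big].\qedhere
\]
\end{proof}

\begin{proposition}\label{four}
If $S$ is basic, then every $f\in\G(S)$ is isotopic to a product of four commutators in $\G(S)$.
\end{proposition}

\begin{proof}
We construct an exhaustion $K_1\subset K_2\subset\cdots$ by subsurfaces as in Lemma \ref{cores}, together with maps $f_n\in\Homeo_c(S)$ and $r_n\in\G(S)\cap\Fix(K_n)$. Put $K_0=\emptyset$ and $r_0=f$, and choose any $K_1$. Given $r_{n-1}$ and $K_n$, the definition of $\G(S)$ and the normality of $\Homeo_c(S)$ let us write
\[
r_{n-1}=f_nr_n\quad(n\text{ odd}),\qquad r_{n-1}=r_nf_n\quad(n\text{ even}).
\]
Both $r_{n-1}$ and $r_n$ fix $K_{n-1}$ pointwise, so $f_n$ does too. Apply Lemma \ref{two} in all complementary domains of $K_{n-1}$ at once. This gives an isotopy from $f_n$ to some $[a_n,b_n][c_n,d_n]$, where the four maps and the isotopy are compactly supported and fix $K_{n-1}$. Only now choose $K_{n+1}$. Take it large enough to contain these supports, a neighborhood of $K_n$, and the $n$th term of some fixed exhaustion.

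The maps $f_n,a_n,b_n,c_n,d_n$ and the $n$th isotopy move only points of $K_{n+1}\setminus K_{n-1}$. For $n$ of a fixed parity these sets are disjoint and locally finite. So the products over odd $n$ are defined and lie in $\G(S)$, and $g=\prod_{n\text{ odd}}f_n$ is isotopic to
\[
\Big[\prod_{n\text{ odd}} a_n,\prod_{n\text{ odd}} b_n\Big]\Big[\prod_{n\text{ odd}} c_n,\prod_{n\text{ odd}} d_n\Big].
\]
Likewise $h=\prod_{n\text{ even}}f_n$ is isotopic to a product of two commutators. Finally,
\[
f=(f_1f_3\cdots f_{2n-1})\,r_{2n}\,(f_{2n}\cdots f_4f_2)
\]
for all $n$. Evaluating at a point and taking $n$ large shows that $f=gh$.
\end{proof}

\begin{proposition}\label{perfect}
If $S$ is admissible and of infinite type, then $\PMCGcc{S}$ is perfect.
\end{proposition}

\begin{proof}
Take $K$ as in Lemma \ref{cores}, and write a given $f\in\G(S)$ as $f_0r$ with $f_0\in\Homeo_c(S)$ and $r\in\Fix(K)$. Since $S$ has infinite genus, Theorem \ref{powell} applies to $f_0$. Let $U$ be a complementary domain of $K$. A compactly supported map that agrees with $r$ on a set containing $K$ preserves $U$, so $r|_U\in\G(U)$. If $U$ is a punctured disk, then $r|_U$ is isotopic to the identity. Otherwise Proposition \ref{four} applies to it. We are done, since elements of $\G(U)$ extend by the identity to elements of $\G(S)$.
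\end{proof}

\subsection{Counting Walls}

Let a group $\Gamma$ act on a set $\Omega$. A \textit{wall} is an ordered pair $w=(w^-,w^+)$ of disjoint subsets of $\Omega$, called its sides. The sides need not cover $\Omega$. Walls $w,v$ \textit{cross} if each side of $w$ meets each side of $v$. Write $w<v$ if $w^+\cup v^-=\Omega$, and note that this implies $w^-\subset v^-$.

Fix a $\Gamma$-invariant family of walls. A \textit{chain from $A$ to $B$} is a sequence $w_1<\dots<w_n$ in this family with $A\subset w_i^-$ and $B\subset w_i^+$ for all $i$. Let $d(A,B)$ be the supremum of the lengths $n\geq0$ of such chains. We abbreviate $\{x\}$ to $x$ and $\{x,y\}$ to $xy$.

\begin{lemma}\label{walls}
Suppose no two walls in the family cross. Then for all $x,y,z\in\Omega$,
\begin{equation}\label{tripod}
d(x,yz)+d(xy,z)-2\ \leq\ d(x,z)\ \leq\ d(x,yz)+d(xy,z)+1.
\end{equation}
If moreover $d$ is finite on pairs of points, and $f$ is a product of $C\geq1$ commutators in $\Gamma$, then $|d(x,fx)-d(fx,x)|\leq 9(4C-1)$.
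\end{lemma}

\begin{proof}
In a chain from $x$ to $z$, delete the first wall $w_k$ with $y\notin w_k^+$, if there is one. Since $y\in w_{k+1}^-\subset w_{k+2}^-\subset\cdots$, what remains is a chain from $x$ to $yz$ followed by a chain from $xy$ to $z$. This proves the upper bound.

For the lower bound, take chains $w_1<\dots<w_k$ from $x$ to $yz$ and $v_1<\dots<v_l$ from $xy$ to $z$. Both are chains from $x$ to $z$, so we may assume $k,l\geq2$. It suffices to show $w_{k-1}<v_2$. If this fails, pick $u\notin w_{k-1}^+\cup v_2^-$. Then
\[
u\in w_k^-\cap v_1^+,\qquad x\in w_k^-\cap v_1^-,\qquad y\in w_k^+\cap v_1^-,\qquad z\in w_k^+\cap v_1^+,
\]
so $w_k$ and $v_1$ cross, a contradiction.

Now put $\rho(x,z)=d(x,z)-d(z,x)$. Given $x,y,z$, put $m_x=d(x,yz)-d(yz,x)$, and define $m_y,m_z$ symmetrically. By (\ref{tripod}), $\rho(x,z)$ is within $3$ of $m_x-m_z$. Summing over the three sides of the triangle gives
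\[
|\rho(x,y)+\rho(y,z)+\rho(z,x)|\leq9.
\]
Since $\rho$ is invariant and antisymmetric, the function $\phi(g)=\rho(x,gx)$ satisfies $\phi(g^{-1})=-\phi(g)$ and $|\phi(gh)-\phi(g)-\phi(h)|\leq9$. Expanding $f$ into its $4C$ letters gives $|\phi(f)|\leq9(4C-1)$.
\end{proof}

\subsection{Proof of Theorem C}

Let $X$ be a complete hyperbolic surface of finite area. A \textit{geodesic} of $X$ will mean a simple closed geodesic or a simple geodesic arc between punctures. Geodesics are in minimal position, and $\PMCG(X)$ acts on them by straightening. Lifts of homeomorphisms extend to orientation preserving homeomorphisms of $\partial\mathbb{H}^2$, and these describe the action on endpoints of lifted geodesics \cite[Chapters 1 and 8]{FM}.

Let $Y$ be a closed geodesic and $a$ a geodesic crossing it. Lift a crossing to the upper half-plane so that $Y$ becomes the imaginary axis, with stabilizer generated by $z\mapsto\lambda z$ for some $\lambda>1$. The lift of $a$ has endpoints $-\lambda^s$ and $\lambda^t$. We use $s$ and $t$ as coordinates on the two real half-axes, and call $t-s$ the \textit{slope} of the crossing. It is well defined, being unchanged by $z\mapsto kz$ and $z\mapsto-1/z$. Let $\tau_Y(a)$ be the least slope of a crossing of $a$ with $Y$.

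This is the twisting number of \cite{Minsky}. The following properties are known in the language of annular projections \cite{MM}, and (iii) is the annular case of Behrstock's inequality \cite{Behrstock}. We include their short proofs.

\begin{lemma}\label{twist}
Let $Y,Z$ be closed geodesics, and let $a,b$ be geodesics crossing $Y$.
\begin{enumerate}[(i)]
\item If $a$ is an arc crossing $b$ at most $k$ times, then $|\tau_Y(a)-\tau_Y(b)|\leq k+1$.
\item For $g\in\PMCG(X)$, any two values of the function $a\mapsto\tau_{gY}(ga)-\tau_Y(a)$ differ by at most $2$. If $g=T_Y^N$, all its values are within $2$ of $N$.
\item If $Y$, $Z$ and $a$ cross pairwise, then $|\tau_Y(a)-\tau_Y(Z)|\leq3$ or $|\tau_Z(a)-\tau_Z(Y)|\leq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lines with coordinates $(s,t)$ and $(s'+n,t'+n)$ cross exactly when $n$ lies strictly between $s-s'$ and $t-t'$. This gives the following, for each integer $k\geq 1$.
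\begin{itemize}
\item[$(\ast)$] If two lines have slopes differing by more than $k$, then the first crosses at least $k$ translates of the second along the axis.
\end{itemize}
Part (i) follows, since a lift of an arc embeds in $X$. As geodesics are simple, it also follows that all slopes of $a$ at $Y$ lie in $[\tau_Y(a),\tau_Y(a)+1]$.

For (ii), use coordinates for $Y$ in the source and for $gY$ in the target. A lift of $g$ fixing $0$ and $\infty$ acts on $s$ and $t$ by increasing homeomorphisms $h_-$ and $h_+$ of $\R$ that commute with translation by $1$. So each of $h_-(s)-s$ and $h_+(t)-t$ varies by at most $1$. The change in slope is their difference, which proves the first claim.

The lifts of $Y$ cut $\mathbb{H}^2$ into regions, two of which border the axis. Away from the twisting annuli, a suitable lift of $T_Y^N$ is the identity on the left one and is $z\mapsto\lambda^Nz$ on the right one. (This fixes our sign convention for twists.) Both regions are bounded by further lifts of $Y$. Their endpoints give an $s$ with $h_-(s)=s$ and a $t$ with $h_+(t)=t+N$, and the second claim follows.

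For (iii), suppose $|\tau_Z(a)-\tau_Z(Y)|>3$. By $(\ast)$, there are lifts $\tilde a$ and $\tilde Z$ that both cross the same three lifts of $Y$. Take the middle one of the three as the axis. The other two lie on opposite sides of it, and each cuts off a bounded interval of the coordinate $s$ or $t$. These intervals have length at most $1$, because a lift of $Y$ does not cross its own translates. Both $\tilde a$ and $\tilde Z$ have an endpoint in each interval, so their slopes differ by at most $2$. Hence $|\tau_Y(a)-\tau_Y(Z)|\leq3$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Reversing the orientation if necessary, we may assume $N\geq4$.

\textit{Reduction to finite type.} Represent $f$ by a product of $C$ commutators in $\G(S)$. Replace the $2C$ maps involved by compactly supported ones that agree with them on a compact set so large that the product is unchanged on $\gamma\cup\beta$. Take a compact subsurface containing the supports, whose interior $X$ contains the two curves and the isotopies from $f(\gamma)$ to $\gamma$ and from $f(\beta)$ to $T_\gamma^N(\beta)$. Then the hypotheses hold in $\Gamma=\PMCG(X)$. In particular, $X$ has punctures $p,q$ on opposite sides of $\gamma$, since neither side of $\gamma$ has compact closure in $S^\circ$. As $\gamma$ and $\beta$ cannot be made disjoint, we may take $X$ hyperbolic and both curves geodesic.

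\textit{Distinct curves $Y,Z\in\Gamma\gamma$ cross.} They divide the punctures in the same way, and their corresponding sides are homeomorphic. If they were disjoint, the region between them would have no punctures and Euler characteristic zero. It would be an annulus, forcing $Y=Z$.

\textit{The walls.} Let $\Omega$ be the set of geodesic arcs from $p$ to $q$. Each of them crosses each $Y\in\Gamma\gamma$. For $s\in\R$ put
\[
w_s=\big(\{a\in\Omega:\tau_\gamma(a)\leq s\},\ \{a\in\Omega:\tau_\gamma(a)\geq s+9\}\big).
\]
Our family consists of all $gw_s$ with $g\in\Gamma$, and we say that $gw_s$ \textit{belongs to} $g\gamma$. If $w$ belongs to $Y$, then Lemma \ref{twist}(ii) gives
\begin{equation}\label{gap}
\tau_Y(b)-\tau_Y(a)\geq7\qquad\text{for all }a\in w^-,\ b\in w^+.
\end{equation}

\textit{No two walls cross.} Let $w$ belong to $Y$ and $v$ to $Z$. If $Y=Z$, then by (\ref{gap}) one of $w^-\cap v^+$ and $w^+\cap v^-$ is empty. If $Y\neq Z$, then by (\ref{gap}) some side of $w$ consists entirely of arcs with $|\tau_Y(a)-\tau_Y(Z)|>3$. Likewise some side of $v$ consists entirely of arcs with $|\tau_Z(a)-\tau_Z(Y)|>3$. These two sides are disjoint by Lemma \ref{twist}(iii).

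\textit{The function $d$ is finite.} If $x,y\in\Omega$ do not cross, then $d(x,y)=0$ by Lemma \ref{twist}(i) and (\ref{gap}). If $x$ and $z$ cross, follow $z$ from $p$ until it first meets $x$, and continue along $x$ to $q$. This gives $y\in\Omega$ that does not cross $x$ and crosses $z$ fewer times than $x$ does. By (\ref{tripod}) we have $d(x,z)\leq d(x,y)+d(y,z)+1$, so $d(x,z)$ is finite by induction.

\textit{The count.} Choose $x\in\Omega$ crossing $\gamma$ once. Then $fx$ also crosses $\gamma$ once. For $Y\neq\gamma$ in $\Gamma\gamma$, Lemma \ref{twist}(i) puts both $\tau_Y(x)$ and $\tau_Y(fx)$ within $2$ of $\tau_Y(\gamma)$. So by (\ref{gap}), no wall belonging to $Y$ has $x$ and $fx$ on opposite sides. At $\gamma$ itself, Lemma \ref{twist}(ii) gives
\[
\tau_\gamma(fx)-\tau_\gamma(x)\ \geq\ \tau_\gamma(f\beta)-\tau_\gamma(\beta)-2\ \geq\ N-4\ \geq\ 0.
\]
Hence $d(fx,x)=0$. On the other hand, the walls $w_s<w_{s+9}<\cdots$ with $s=\tau_\gamma(x)$ show that $d(x,fx)\geq\lfloor(N-4)/9\rfloor$. Lemma \ref{walls} now gives $\lfloor(N-4)/9\rfloor\leq9(4C-1)$, and so $N\leq324\,C$.
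\end{proof}

\subsection{Proof of Theorem A}

The curves to which we apply Theorem C all arise in the same way.

\begin{construction}\label{pair}
Let $V_1,\dots,V_4$ be disjoint subsurfaces of $S$, each cut off by a single curve, and none a disk. In the rest of $S^\circ$, join $V_1$ to $V_2$ and $V_2$ to $V_3$ by disjoint arcs. Let $\gamma$ be the frontier of a thin regular neighborhood of $V_1$, $V_2$ and the first arc. Let $\beta$ be the frontier of a slightly thicker one of $V_2$, $V_3$ and the second arc. These curves meet twice and cut $S$ into four regions, each containing one $V_i$. No region is a disk, so by the bigon criterion $\beta$ cannot be isotoped off $\gamma$.
\end{construction}

\begin{proposition}\label{notperfect}
If $S$ is not admissible, then $\PMCGcc{S}$ is not perfect.
\end{proposition}

\begin{proof}
Let $K$ be a compact subsurface. We claim that Construction \ref{pair} can be carried out inside one component of $S\setminus K$, with $V_1$ the closure of a neighborhood of an end of $S^\circ$. If $S^\circ$ has infinitely many ends, all but finitely many have neighborhoods whose closures miss $K$, since $K$ meets only finitely many boundary components. Four of these ends lie in the same component of $S\setminus K$, and we use small neighborhoods of them. Otherwise some end accumulated by genus is not bordered, so it has a neighborhood whose closure misses $K$. Inside it take three one-holed tori $V_2,V_3,V_4$ and a smaller neighborhood $V_1$. This proves the claim.

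Fix $p\in S^\circ$. By the claim, there are an exhaustion $K_1\subset K_2\subset\cdots$ with $p\in K_1$ and pairs $\gamma_i,\beta_i$ in the interior of $K_{i+1}\setminus K_i$, such that $\gamma_i$ separates $p$ from an end of $S^\circ$ and $\beta_i$ cannot be isotoped off $\gamma_i$. Using thin annuli, define
\[
f=\prod_{i\geq1}T_{\gamma_i}^{\,i}\in\G(S).
\]
Suppose $f$ is isotopic to a product $c$ of $C$ commutators in $\G(S)$. After isotopies, the $2C$ maps involved fix a disk about $p$ pointwise, so they restrict to elements of $\G(S\setminus\{p\})$. Let $f_t$ be an isotopy of $S$ from $f$ to $c$. The set $\{f_t^{-1}(p):0\leq t\leq1\}$ is compact, so for large $i$ the curves $f_t(\gamma_i)$ and $f_t(\beta_i)$ never meet $p$. Thus $c$ and $T_{\gamma_i}^{\,i}$ have the same effect on the isotopy classes of $\gamma_i$ and $\beta_i$ in $S\setminus\{p\}$. Theorem C, applied to that surface, gives $i\leq324\,C$ for all large $i$, which is absurd.
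\end{proof}

\begin{proof}[Proof of Theorem A]
The second item is the combination of Propositions \ref{dictionary}, \ref{perfect} and \ref{notperfect}. A Disk with Handles is basic by Lemma \ref{recognition}, so its group is uniformly perfect by Proposition \ref{four}.

Conversely, suppose $\PMCGcc{S}$ is uniformly perfect. Then $S$ is admissible, and so has infinite genus. If $S^\circ$ had two distinct ends, we could apply Construction \ref{pair} with one-holed tori $V_2,V_3$ and with neighborhoods $V_1,V_4$ of these ends. By Theorem C, $T_\gamma^N$ would require at least $N/324$ commutators for every $N\geq 1$. So $S^\circ$ is a Loch Ness Monster. Its end is bordered, and $S$ is a Disk with Handles by Lemma \ref{recognition}.
\end{proof}

\section{Extending to the Pure Mapping Class Group}\label{extending}

\begin{lemma}\label{flux}
If at most one end of $S$ is accumulated by genus, then $\PMCG(S)=\PMCGcc{S}$. Otherwise there is a nonzero homomorphism $\PMCG(S)\to\Z$.
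\end{lemma}

\begin{proof}
Let $K$ be a compact subsurface, $U$ a complementary domain, and $f$ a homeomorphism fixing all ends. Let $\Sigma$ be a compact subsurface that is a neighborhood of $K\cup f(K)$ and has no compact complementary domains. Since $U$ and $f(U)$ contain the same ends, they contain the same complementary domains of $\Sigma$. Hence
\[
\Phi_U(f)=\chi(f(U)\cap\Sigma)-\chi(U\cap\Sigma)
\]
does not change when $\Sigma$ is enlarged. For large $\Sigma$,
\[
\Phi_U(fg)-\Phi_U(f)=\chi\big(g(U)\cap f^{-1}(\Sigma)\big)-\chi\big(U\cap f^{-1}(\Sigma)\big)=\Phi_U(g),
\]
so $\Phi_U$ is a homomorphism. It vanishes on compactly supported maps and on maps fixing $K$ pointwise. By Lemma \ref{closure} it therefore descends to $\PMCG(S)$.

Suppose two ends are accumulated by genus, and choose $K$ and $U$ so that $U$ contains just one of them. Take disjoint one-holed tori converging to each of the two ends, and string them along a proper line that crosses the frontier of $U$ once. A regular neighborhood is a strip with a bi-infinite row of handles. The \textit{handle shift} $h$ of \cite{PV} moves each handle to the next and is the identity outside the strip. It fixes all ends, and it adds a handle to $U$ or removes one. So $\Phi_U(h)=\pm2$.

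Now suppose at most one end is accumulated by genus. Given $f$ and $K$, we must find a compactly supported map agreeing with $f$ on $K$. Take $\Sigma$ so large that, for every $U$, the surfaces $U\cap\Sigma$ and $f(U)\cap\Sigma$ are connected, and have the same genus as $U$ if that is finite. There is an orientation preserving homeomorphism between their boundaries, equal to $f$ on the frontier of $U$ and to the identity elsewhere. So $\Phi_U(f)=0$ whenever $U$ has finite genus, which covers all $U$ but at most one.

Computing $\chi(\Sigma)$ by cutting along the frontier of $K$, and again along that of $f(K)$, gives $\sum_U\Phi_U(f)=0$. Thus $\Phi_U(f)=0$ for every $U$. By the classification of compact surfaces, the boundary homeomorphisms extend to homeomorphisms $U\cap\Sigma\to f(U)\cap\Sigma$. Together with $f$ on $K$ and the identity outside $\Sigma$, these form the required map.
\end{proof}

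\begin{proof}[Proof of Theorem B]
The surfaces listed in the theorem have exactly one end accumulated by genus. By Lemma \ref{flux} and Theorem A, their groups have the stated properties.

Conversely, suppose $\PMCG(S)$ is perfect. By Lemma \ref{flux}, at most one end is accumulated by genus and $\PMCG(S)=\PMCGcc{S}$, so Theorem A applies. Every Disk with Handles has an end accumulated by genus, so only one occurs as a summand of $S$. Any other end of this summand would have a basic neighborhood of finite genus by Lemma \ref{cores}, and so would be degenerate by Lemma \ref{planar}. The summand is therefore a Sliced Loch Ness Monster. No points are deleted from the added boundary circles, as these too would be degenerate ends. If $\PMCG(S)$ is uniformly perfect, then $S$ is itself a Disk with Handles, and hence a Sliced Loch Ness Monster.
\end{proof}

\end{document}
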